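\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{alg}[theorem]{Algorithm}

\newcommand{\proof}{{\bf Proof. }}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Existence and number of coverings\\ with a given branching pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a polynomial time solution of the Hurwitz existence problem
for branching patterns of fixed genus with a bounded number of different
branching orders in a bounded number of fibers. The orders, their
multiplicities and the number of further simple branch points are
unrestricted. The algorithm finds the Hurwitz number, and for rational
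functions also the exact number of coverings. More generally, coverings of
fixed genus can be counted in polynomial time with arbitrary weights on all
branching orders in any number of fibers. We apply this to pull-backs of
hyperbolic hypergeometric equations, to subgroups of Fuchsian groups, and to
maps with restricted vertex and face degrees.
\end{abstract}

\section{Introduction}

A {\em branching pattern} of degree $d$ is a list of partitions of $d$, one for
each of $r$ given points $z_1,\ldots,z_r\in\PP^1$. A covering
$\varphi:C\to\PP^1$ by a compact connected Riemann surface has this pattern if
it branches only above these points, and the partitions list its branching
orders there. The pattern determines the genus $g$ of $C$ by Hurwitz' formula
\begin{equation}\label{rh}
\sum (e-1)=2d+2g-2,
\end{equation}
where $e$ runs through all branching orders. Two patterns of genus 0 are
\begin{eqnarray}
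&& 2+2=3+1=3+1,\label{pat1}\\
&& 2+2=3+1=2+2.\label{pat2}
\end{eqnarray}
Both are candidates in Vid\=unas' classification \cite{vid} of algebraic
transformations of hyperbolic hypergeometric functions. The first belongs to
the function $64x(1-x)^3/(1+8x)^3$, the argument of a classical quartic
transformation. The second belongs to no covering. In \cite{vid} the number of
coverings is found for each candidate by solving polynomial equations.

Deciding whether a pattern belongs to some covering is the {\em Hurwitz
existence problem} \cite{hur,eks}. We identify isomorphic coverings, and write
$\Aut\varphi$ for the group of deck transformations. The {\em Hurwitz number}
of a pattern is the sum of $1/|\Aut\varphi|$ over its coverings.

The existence problem is solved when one partition has at most two parts
\cite{eks,pak,bp}. In prime degree all patterns occur, by a recent theorem of
Song, Wen and Zhang \cite{swz}. In composite degree there are many exceptions
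\cite{pak2}, and the general tests use characters of the symmetric group
\cite{med,zheng}. These tests sum over all partitions of $d$, so their running
time is not polynomial even if all branching orders are at most 7. The tables
for three fibers currently reach degree 31, and memory is a main obstacle to
extending them \cite{wang}.

The purpose of this paper is to remove the sum over partitions. We say that a
point above $z_i$ with the branching order $e$ has the {\em type} $(i,e)$.
Suppose that the genus is fixed, and that the critical points in a pattern have
$K$ different types, with the multiplicities $m_1,\ldots,m_K$. We show that the
Hurwitz number can be computed in time
\[
(m_1+1)\cdots(m_K+1)\;d^{\,O(1)}
\]
and in polynomial space. For bounded $K$ this is a polynomial time solution of
the existence problem, however large the branching orders are. It follows from
a statement with no restriction on types: the sum over all coverings of degree
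$d$ and genus $g$, with an arbitrary weight attached to each type, is
computable in polynomial time. The precise formulation is Theorem \ref{main}.
We do not settle whether existence can be decided in polynomial time for an
individual pattern when $K$ is unbounded, and we do not construct the
coverings.

We use two independent methods. The first is for genus 0. It compares zeroes
and poles of a cross-ratio on a Hurwitz curve, as in the argument of Kontsevich
and Manin \cite{km}. Relations of this kind were applied to coverings with few
non-simple fibers or few non-simple critical points in \cite{vakil,zvo,klz}.
The closest work is that of Rossi \cite{rossi}. He expresses the Gromov--Witten
potential of a given orbifold line through Hurwitz numbers with bounded
branching orders, and finds some of them from the WDVV equations. For three
orbifold points those equations, with natural initial conditions, determine the
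potential \cite{ist}. The feature of our recursion which gives the time bound
is that it never needs more than two critical points outside the original
pattern, whatever the branching orders are.

The second method works in any genus. The idea of treating the sum over
partitions by a saddle point comes from the papers of Di Francesco and Itzykson
\cite{dfi} and of Kazakov, Staudacher and Wynter \cite{ksw} on dually weighted
graphs. We turn it into an exact finite computation. For this we use the
determinantal formulas of Olshanski, Regev and Vershik \cite{orv}, and known
degree estimates for cumulants \cite{rs,sn,sn2,op}.

The recursion for genus 0 is derived in Section \ref{rational}. Weighted sums
in any genus are computed in Section \ref{weighted}. The main results and their
applications are collected in Section \ref{results}.

\section{A recursion for rational coverings}
\label{rational}

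In this Section all coverings have genus 0. We assume that $r\ge2$ and that the
points $z_i$ are finite. For a type $\alpha=(i,e)$ we put $|\alpha|=e$ and
$\alpha\pm1=(i,e\pm1)$. The notation $\alpha=\alpha'+\alpha''$ means that the
three types belong to the same fiber and $|\alpha|=|\alpha'|+|\alpha''|$. Such
decompositions are ordered.

Introduce a variable $t_\alpha$ for each type, including the types $(i,1)$. Let
$t^\varphi$ be the product of the variables of all points above
$z_1,\ldots,z_r$. Put
\begin{equation}\label{defF}
F=\sum_\varphi \frac{q^{\deg\varphi}\,t^\varphi}{|\Aut\varphi|},
\end{equation}
where $\varphi$ runs through the coverings of genus 0 which branch only above
these points. Subscripts of $F$ denote partial derivatives in the variables
$t_\alpha$. Thus $F_{\alpha,\beta}$ counts coverings with two distinct marked
points of the types $\alpha,\beta$, each divided by the number of automorphisms
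fixing the marks. The operator $D=q\,\partial/\partial q$ marks a point above
an auxiliary regular value $z_0\in\CC$.

We are going to add one moving critical value $\zeta$, with a single simple
critical point above it. First we describe what happens when $\zeta$ approaches
one of the fixed points.

\begin{lemma}\label{degen}
Let $0\le k\le r$, and let $\Delta$ be a small disk around $z_k$ which contains
$\zeta$. Let $\varphi$ be a covering of genus $0$ which branches above $\zeta$
as described, and otherwise only above $z_1,\ldots,z_r$. Let $W$ be the
component of $\varphi^{-1}(\Delta)$ with the critical point above $\zeta$. Every
other component is a disk with one point above $z_k$. For $W$ there are two
possibilities.
\begin{enumerate}
\item $W$ is a disk with two points above $z_k$, of orders $c',c''$. Then
$\varphi$ arises from a covering without the branch value $\zeta$, by replacing
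a neighborhood of a point of order $c'+c''$ with $W$. If the two points are
labelled, there are $c'+c''$ ways to glue $W$ in.
\item $W$ is an annulus whose boundary circles have degrees $c',c''$, with one
point above $z_k$, of order $c'+c''$. Then $\varphi$ arises from two coverings
of genus $0$ without the branch value $\zeta$, by replacing neighborhoods of
points of orders $c',c''$ with $W$. If the two sides are labelled, there are
$c'c''$ ways to glue $W$ in.
\end{enumerate}
Further, let $A,B,U,V$ be distinct points above $\{z_0,\ldots,z_r\}$, and put
\begin{equation}\label{cross}
R=\frac{(A-B)(U-V)}{(A-U)(B-V)}.
\end{equation}
As $\zeta\to z_k$, we have $|R|\sim{\rm const}\cdot|\zeta-z_k|^{s}$. The
exponent $s$ is a sum over the boundary circles of $\varphi^{-1}(\Delta)$. A
circle of degree $e$ contributes $1/e$ if it separates $\{A,B\}$ from
$\{U,V\}$, contributes $-1/e$ if it separates $\{A,U\}$ from $\{B,V\}$, and
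contributes $0$ otherwise.
\end{lemma}
\proof The components other than $W$ branch only above $z_k$, so they are
cyclic coverings of $\Delta$. If $W$ has $n\ge1$ points above $z_k$, its Euler
characteristic is $n-1$ by Hurwitz' formula. Since $W$ is planar, it is either
a disk with $n=2$ or an annulus with $n=1$. An annulus separates the sphere.
Capping the complement of $W$ by cyclic coverings of $\Delta$ gives one or two
coverings as stated.

In both cases the monodromy of $W$ consists of a cycle of length $c'+c''$ and a
transposition, whose product has two labelled cycles of lengths $c',c''$. This
datum is unique up to conjugation and has no automorphisms. A boundary circle
of degree $e$ can be glued in $e$ ways. This gives the two counts.

The limit of $\varphi$ as $\zeta\to z_k$ is an admissible covering
\cite[Section 4]{hm}. Its source is obtained by pinching the boundary circles
of $\varphi^{-1}(\Delta)$. Near the node which comes from a circle of degree
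$e$, the family has the equation $\xi\eta=\tau$, where $\tau^e$ equals
$\zeta-z_k$ up to a unit. Now forget all marked points except $A,B,U,V$, and
contract the unstable components. The nodes which split the four points into
two pairs merge into one node, whose parameter is the product of their
parameters $\tau$. The other nodes disappear. On $\overline{M}_{0,4}$, the
function $R$ has a simple zero at the splitting $AB\,|\,UV$, a simple pole at
$AU\,|\,BV$, and no other zeroes or poles. The formula for $s$ follows. \qed

\begin{theorem}\label{recursion}
Let $\alpha$ and $\beta$ be types above $z_i$ and $z_j$ respectively. Put
\[
\{G,H\}=DG\cdot\frac{\partial H}{\partial t_{i,1}}
-\frac{\partial G}{\partial t_{i,1}}\cdot DH.
\]
Then
\begin{eqnarray}\label{rec}
\lefteqn{D\big(F_{\alpha+1,\beta}-\delta_{ij}F_{\alpha,\beta+1}\big)
\;=\;\sum_{\gamma}\,\sum_{\gamma=\gamma'+\gamma''}
|\gamma|\,t_\gamma\,\{F_{\alpha,\gamma'},F_{\gamma'',\beta}\}}\nonumber\\
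&&+\sum_{\alpha=\alpha'+\alpha''}|\alpha'|\,\{F_{\alpha'},F_{\alpha'',\beta}\}
\;+\sum_{\beta=\beta'+\beta''}|\beta''|\,\{F_{\alpha,\beta'},F_{\beta''}\}.
\end{eqnarray}
\end{theorem}
\proof Consider coverings with the additional critical value $\zeta$ and with
four distinct marked points: $A$ of type $\alpha$, $B$ of type $(i,1)$, $V$ of
type $\beta$, and $U$ above $z_0$. Fix the degree and the types of the unmarked
points; this amounts to fixing a monomial in (\ref{rec}). The marked coverings
have no automorphisms, because $U$ is unramified. As $\zeta$ varies, they form
a finite unramified covering of $\PP^1\setminus\{z_0,\ldots,z_r\}$, possibly
empty or disconnected.

The cross-ratio (\ref{cross}) is a holomorphic function without zeroes on this
curve. By Lemma \ref{degen} it is meromorphic on the compactification, so the
sum of its orders at the punctures is 0. The sum of the orders above $z_k$
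equals the sum of the exponents $s$ over all marked coverings with a fixed
$\zeta$ near $z_k$. We add up these exponents for $k=0,\ldots,r$.

Only the boundary of $W$ can contribute, since each other component contains at
most one marked point. A contributing circle must separate $A$ from $V$, and
also $B$ from $U$.

Suppose that $W$ is a disk. It contributes only if both of its points above
$z_k$ are marked. The point $U$ is the only mark in its fiber. Hence these
points are $A,B$, or else they are $B,V$ and $i=j$. The number $c'+c''$ of
gluings cancels the denominator of the exponent. So the disks contribute the
left-hand side of (\ref{rec}).

Suppose that $W$ is an annulus, and let $O$ be its point above $z_k$. This
point is critical, so $k\ne0$ and $O$ differs from $B$ and $U$. If there is a
contribution, we can label the sides of $W$ in exactly one way so that $A$ is
equal to $O$ or lies on the first side, and $V$ is equal to $O$ or lies on the
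second side. Let $c'$ and $c''$ be the degrees of the first and the second
circle. The points $B,U$ lie on different sides. The exponent is negative if
$U$ is on the first side, and positive otherwise. Summing over the positions of
$B,U$ therefore gives $-\{G,H\}$, where $G,H$ count the two capped sides with
their other marks. It remains to multiply $c'c''$ by the absolute value of the
exponent.
\begin{itemize}
\item If $O$ is unmarked, of type $\gamma$, both circles contribute. The factor
is $c'c''(1/c'+1/c'')=|\gamma|$, and $O$ supplies the variable $t_\gamma$.
\item If $O=A$, only the second circle separates $A$ from $V$. The factor is
$c'=|\alpha'|$.
\item If $O=V$, only the first circle separates $A$ from $V$. The factor is
$c''=|\beta''|$.
\end{itemize}
So the annuli contribute the negative of the right-hand side of (\ref{rec}).
\qed

To illustrate, we exclude pattern (\ref{pat2}). Write $a_e,b_e,c_e$ for the
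variables of the three fibers. Then
\[
F=q\,a_1b_1c_1+\frac{q^2}2\big(a_2b_2c_1^2+a_2b_1^2c_2+a_1^2b_2c_2\big)
+q^3\big(a_2a_1b_3c_2c_1+\cdots\big)+\cdots.
\]
Let $h$ be the coefficient of $q^4a_2^2b_3b_1c_2^2$. Take $\alpha=(1,1)$,
$\beta=(2,3)$, and compare the coefficients of $q^4a_2b_1c_2^2$ in (\ref{rec}).
On the left we get $8h$. On the right only the terms
\[
2c_2\,\{q\,b_1,\;q^3a_2a_1c_2\}\qquad\mbox{and}\qquad
\{q^2a_1c_2,\;q^2a_2b_1c_2\}
\]
contribute. They give $2$ and $-2$, so $h=0$.

No series in (\ref{rec}) has more than two subscripts, apart from the
derivative in $t_{i,1}$, and that derivative merely counts unramified points.
To exploit this, let $Q$ be a multiset of types of order at least 2. Let
$f(Q;\alpha)$ and $f(Q;\alpha,\beta)$ be the coefficients of
$\prod_{\gamma\in Q}t_\gamma$ in $F_\alpha$ and $F_{\alpha,\beta}$, after $q$
and all $t_{i,1}$ are set to 1. By (\ref{rh}), the multiset $Q$ and the marks
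determine the degree. Hence they determine the number $n_i$ of unmarked
unramified points above $z_i$. On these coefficients, $D$ and
$\partial/\partial t_{i,1}$ act as multiplication by the degree and by $n_i$.
A coefficient vanishes if its degree is not an integer or some $n_i$ is
negative.

\begin{alg}\label{algo}\rm
{\em Input:} a branching pattern of genus 0 and degree $d\ge2$, given by the
multiset $P$ of the types of its critical points.\\
{\em Output:} its Hurwitz number.\\
{\bf Step 1.} List the coefficients $f(Q;\alpha)$ and $f(Q;\alpha,\beta)$ of
degree at most $d$ with $Q\subset P$. Order them by the degree, then by the
size of $Q$, then by the number of marks, and then by $|\alpha|$. Compute them
in this order by Steps 2 and 3.\\
{\bf Step 2.} Put $f(\emptyset;\alpha)=1$ if $|\alpha|=1$, and
$f(\emptyset;\alpha)=0$ otherwise. If $Q$ contains a type $\beta$ with
multiplicity $m>0$, put $f(Q;\alpha)=f(Q-\beta;\alpha,\beta)/m$.\\
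{\bf Step 3.} If $\alpha=(i,1)$, put $f(Q;\alpha,\beta)=n_i\,f(Q;\beta)$, where
$n_i$ refers to $f(Q;\beta)$. Otherwise apply (\ref{rec}) to the pair
$\alpha-1,\beta$. This expresses $f(Q;\alpha,\beta)$ through
$f(Q;\alpha-1,\beta+1)$ and listed coefficients of smaller degree.\\
{\bf Step 4.} Choose $\alpha\in P$, of multiplicity $m$, and return
$f(P-\alpha;\alpha)/m$.\hfill$\Box$
\end{alg}

The initial values in Step 2 are correct because a rational function with at
most one critical point has degree 1. Every other coefficient is expressed
through earlier ones. Let $S$ be the number of sub-multisets of $P$. Marks of
order greater than $d$ can be omitted, so there are $O(r^2d^2S)$ coefficients.
The orders in $P$ add up to less than $4d$ by (\ref{rh}), so each use of
(\ref{rec}) involves $O(dS)$ terms. Thus the algorithm adds up $O(r^2d^3S^2)$
terms altogether. Each coefficient becomes an integer not exceeding
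$d^2(d!)^r$ after multiplication by $d!$, so all numbers have polynomial
length.

\section{Computation of weighted sums}
\label{weighted}

Now we fix any genus $g\ge0$. All polynomial bounds below may depend on $g$. We
put $t_{i,1}=1$. Besides the branching above $z_1,\ldots,z_r$ we allow any
number $m_0$ of further fixed branch values, each with a single simple critical
point. Their fibers are called {\em simple}. For $d\ge2$ define
\[
F^{g,d}(t)=\sum_{m_0\ge0}\frac{t_0^{m_0}}{m_0!}
\sum_\varphi\frac{t^\varphi}{|\Aut\varphi|},
\]
where $\varphi$ has genus $g$ and degree $d$. Put $\deg t_0=1$ and
$\deg t_{i,e}=e-1$. By (\ref{rh}), the polynomial $F^{g,d}$ is homogeneous of
degree
\[
w=2d+2g-2.
\]
It has too many terms to be written out in polynomial time. We show that it can
nevertheless be evaluated in polynomial time.

Let $\rho$ be a partition of $n$ with the Frobenius coordinates
$(a_1,a_2,\ldots|\,b_1,b_2,\ldots)$. Let $\chi^\rho$ be the corresponding
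character of $S_n$. The functions
\[
p_k(\rho)=\sum_j\Big(\big(a_j+\tfrac12\big)^k-\big(\!-b_j-\tfrac12\big)^k\Big),
\qquad k\ge1,
\]
are algebraically independent. We give $p_k$ the {\em weight} $k+1$. The sum of
all transpositions acts in the representation $\rho$ as the scalar $p_2/2$. For
variables $T=(T_2,T_3,\ldots)$ put
\[
X(T;\rho)=\sum_{\sigma\in S_n}T^\sigma\,\frac{\chi^\rho(\sigma)}{\dim\rho},
\]
where $T^\sigma$ has a factor $T_e$ for each cycle of length $e\ge2$. Finally,
let $\EE$ be the expectation with respect to the measure
$e^{-\theta}\theta^{|\rho|}(\dim\rho/|\rho|!)^2$ on the set of all partitions.
We need the following known facts.

\begin{lemma}\label{known}
\begin{enumerate}
\item For a partition $\mu$, the function
\[
s^*_\mu(\rho)=n(n-1)\cdots(n-|\mu|+1)\,\frac{\dim(\rho/\mu)}{\dim\rho}
\]
is a polynomial in $p_1,\ldots,p_{|\mu|}$. If
$\mu=(a_1,a_2,\ldots|\,b_1,b_2,\ldots)$, then Giambelli's formula
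$s^*_\mu=\det\big(s^*_{(a_i|b_j)}\big)$ holds. The hook functions satisfy
\begin{eqnarray}\label{hooks}
\lefteqn{1+(u+v)\sum_{a,b\ge0}
\frac{s^*_{(a|b)}}{\prod_{j=0}^a(u-j-\frac12)\prod_{j=0}^b(v-j-\frac12)}}
\hspace{3cm}\nonumber\\
&&=\exp\sum_{k\ge1}\frac{p_k}{k}\big(u^{-k}-(-v)^{-k}\big).
\end{eqnarray}
\item The coefficient of $T_{e_1}\cdots T_{e_\ell}$ in $\log X(T;\rho)$ is a
polynomial in the $p_k$ of weight at most $2+\sum(e_j-1)$.
\item The coefficient of $y_{k_1}\cdots y_{k_\ell}$ in
$\log\EE\exp\big(\sum y_kp_k\big)$ is a polynomial in $\theta$ of degree at
most $1+\frac12\sum(k_j-1)$.
\end{enumerate}
\end{lemma}
\proof Part 1 is proved in \cite{orv}, where the $s^*_\mu$ are called
Frobenius--Schur functions. Part 2 is the degree estimate for cumulants of
normalized characters on disjoint cycles; see \cite{rs,sn2}. Part 3 is the
corresponding estimate for the Plancherel measure \cite{sn}. It also follows
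from \cite{op}: up to a constant factor, the coefficient of $\theta^\delta$
with $\delta>0$ is a connected stationary Gromov--Witten invariant of $\PP^1$
of degree $\delta$, whose genus $h\ge0$ satisfies
$2h-2+2\delta=\sum(k_j-1)$. \qed

Write $t_i$ for the list $(t_{i,2},t_{i,3},\ldots)$, where $i\ge1$, and put
\[
Z=\EE\Big(e^{t_0p_2/2}\prod_{i=1}^rX(t_i;\rho)\Big).
\]
By Frobenius' formula, $e^\theta Z$ is the exponential generating series of
tuples of permutations with product 1. Its logarithm counts transitive tuples,
that is, connected coverings. Hence
$\log Z=\sum_{g\ge0,\,d\ge2}\theta^dF^{g,d}$. We separate the genera by the
substitution
\begin{equation}\label{scale}
\theta=\hbar^{-2},\qquad t_\alpha\mapsto\hbar^{\deg t_\alpha}\,t_\alpha,\qquad
p_k=\hbar^{-k-1}x_k,
\end{equation}
applied to $t_0$ as well. After this substitution,
\begin{equation}\label{genus}
\hbar^2\log Z=\sum_{g,d}\hbar^{2g}F^{g,d}.
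\end{equation}
With the same substitution understood, define
\[
\Phi(x)=\hbar^2\Big(\frac{t_0p_2}2+\sum_{i=1}^r\log X(t_i;\rho)\Big),\qquad
\Psi(y)=\hbar^2\log\EE\exp\Big(\hbar^{-2}\sum_k y_kx_k\Big).
\]
Parts 2 and 3 of Lemma \ref{known} say precisely that {\em $\Phi$ and $\Psi$
contain no negative powers of $\hbar$}. Also, $\Phi$ vanishes at $t=0$, and
$\Psi(0)=0$. By the definition of $\Psi$,
\begin{equation}\label{pairing}
Z=\exp\big(\hbar^{-2}\,\Phi(\hbar^2\partial/\partial y)\big)\,
\exp\big(\hbar^{-2}\,\Psi(y)\big)\Big|_{y=0}.
\end{equation}

From now on we discard all terms of degree greater than $w$ in $t$. Then $\Phi$
is a polynomial, and it involves only $x_1,\ldots,x_N$ with $N=w+1$. A term of
$\Phi$ of degree $v\ge1$ in $t$ has at most $(v+2)/2\le2v$ factors $x_k$. So in
(\ref{pairing}) we may put $y_k=0$ for $k>N$, and discard the terms of $\Psi$
with more than $2w$ factors $y_k$. Then $\Psi$ is a polynomial as well.

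By a {\em program} we mean a sequence of additions, subtractions and
multiplications which starts from variables and rational constants. We use
three standard constructions. The coefficients of
$1,\varepsilon,\ldots,\varepsilon^n$ in a computed polynomial are obtained by
running its program modulo $\varepsilon^{n+1}$; this multiplies the length by
$O(n^2)$, and gives homogeneous components for any non-negative grading. A
partial derivative multiplies the length by a constant. Determinants have
programs of polynomial length \cite{berk}, and so do truncated exponentials and
logarithms.

\begin{lemma}\label{programs}
Programs for the truncated $\Phi$ and $\Psi$ can be written in time polynomial
in $d$ and $r$.
\end{lemma}
\proof For square matrices $M,M'$ of equal size, the Cauchy--Binet formula gives
\begin{equation}\label{cb}
\sum_{|I|=|J|}\det M_{I,J}\,\det M'_{I,J}=\det\big(1+M^{\top}M'\big).
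\end{equation}
We index rows and columns by $0,1,2,\ldots$, and regard the subsets $I,J$ as the
Frobenius coordinates of a partition.

Let $s_\mu(T)$ be the Schur function with the power sums $0,T_2,T_3,\ldots$. If
$\sigma$ moves $m$ letters, the branching rule gives
$\chi^\rho(\sigma)=\sum_{|\mu|=m}\chi^\mu(\sigma)\dim(\rho/\mu)$. Therefore
\[
X(T;\rho)=\sum_\mu s_\mu(T)\,s^*_\mu(\rho).
\]
Both factors satisfy Giambelli's formula. So $X$ is the determinant (\ref{cb})
with $M_{ab}=s_{(a|b)}(T)$ and $M'_{ab}=s^*_{(a|b)}$. All terms of $s_\mu(T)$
have degree at least $|\mu|/2$, so matrices of size $2w$ suffice. The entries of
$M$ are computed by the Jacobi--Trudi formula. To compute the entries of $M'$,
expand (\ref{hooks}) in $1/u,1/v$ and solve the resulting triangular linear
system, whose coefficients are rational constants. Now take the truncated
logarithm, extract its part of degree $v\le w$ in $T$ and of weight $j\le v+2$
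in $p$, multiply this part by $\hbar^{v+2-j}$, and rename $p_k$ as $x_k$.
Summing over $v$, $j$ and the $r$ fibers, and adding $t_0x_2/2$, we get $\Phi$.

The numbers $\dim\rho/|\rho|!$ are values of Schur functions, so they also
satisfy Giambelli's formula. Hence $e^\theta\,\EE\exp(\sum y_kp_k)$ is the
determinant (\ref{cb}) with
\begin{eqnarray*}
M_{ab}&=&\frac1{a!\,b!\,(a+b+1)},\\
M'_{ab}&=&M_{ab}\,\theta^{a+b+1}
\exp\sum_{k=1}^Ny_k\Big(\big(a+\tfrac12\big)^k-\big(\!-b-\tfrac12\big)^k\Big).
\end{eqnarray*}
By part 3 of Lemma \ref{known}, the terms we need have degree at most $1+w^2$ in
$\theta$. So matrices of size $1+w^2$ suffice. Take the truncated logarithm and
subtract $\theta$. Extract the coefficient of $\theta^j$, and its part of degree
$v$ for the grading $\deg y_k=k-1$. Multiply this part by $\hbar^{v+2-2j}$, and
sum over $2j\le v+2$. The result is $\Psi$. \qed

\begin{theorem}\label{evaluate}
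For fixed $g$, the value of $F^{g,d}$ at a rational point can be computed in
time polynomial in $d$, $r$ and the length of the coordinates.
\end{theorem}
\proof Expand both exponentials in (\ref{pairing}) and apply Leibniz' rule. The
result is a sum over bipartite graphs, with multiple edges allowed. Each edge
carries an index from 1 to $N$, and the indices are summed. A black vertex
carries the partial derivative of $\Phi$ at $x=0$ given by the indices of its
edges. A white vertex carries the corresponding derivative of $\Psi$ at $y=0$.
The contribution of a graph is divided by its number of automorphisms. Besides,
each edge gives a factor $\hbar^2$ and each vertex a factor $\hbar^{-2}$. The
sum is finite up to degree $w$ in $t$, since black vertices have positive degree
in $t$ and isolated white vertices give zero.

The logarithm retains the connected graphs. Let $G_b$ be the sum over connected
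graphs with $b$ independent cycles, without the extra factors $\hbar^{\pm2}$.
Then
\[
\hbar^2\log Z=\sum_{b\ge0}\hbar^{2b}\,G_b.
\]
The $G_b$ contain no negative powers of $\hbar$. By (\ref{genus}), the
polynomial $F^{g,d}$ is therefore the part of degree $w$ in the coefficient of
$\hbar^{2g}$ in
\begin{equation}\label{loops}
G_0+\hbar^2G_1+\cdots+\hbar^{2g}G_g.
\end{equation}
We write programs for these $g+1$ sums, valid up to degree $w$.

Let $x^*_k$ be the sum over trees with one free half-edge of index $k$ at a white
vertex. Let $y^*_k$ be the similar sum with the free half-edge at a black
vertex. Removing that vertex and using Taylor's formula, we get
\[
x^*=\nabla\Psi(y^*),\qquad y^*=\nabla\Phi(x^*).
\]
Since $\Phi$ vanishes at $t=0$, each application of
$y\mapsto\nabla\Phi(\nabla\Psi(y))$ gains one degree of accuracy. So $w$
iterations starting from $y=0$ compute $y^*$, and then $x^*$. Again by Taylor's
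formula, attaching arbitrary trees to a vertex amounts to evaluating its
derivative at $x^*$ or $y^*$ instead of 0.

A tree has one vertex more than it has edges. Subtracting the sum over trees
with a marked edge from the sum over trees with a marked vertex gives
\[
G_0=\Phi(x^*)+\Psi(y^*)-\sum_{k=1}^Nx^*_k\,y^*_k.
\]
Let $\Phi''$ and $\Psi''$ be the Hessian matrices at $x^*$ and $y^*$. A connected
graph with one cycle is a polygon with trees attached. A bipartite polygon with
$2n$ sides has $2n$ automorphisms. Hence
\[
G_1=\sum_{n=1}^w\frac1{2n}\operatorname{tr}\,(\Phi''\Psi'')^n.
\]

Suppose that $b\ge2$. Remove all attached trees from a graph, and replace each
maximal path through vertices of valency 2 by one edge. The resulting graph has
black and white vertices of valency at least 3, so it has at most $3b-3$ edges.
There are finitely many such graphs. The sum over all paths which can replace an
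edge is one of the matrices
\[
\sum_{n=0}^w(\Psi''\Phi'')^n\,\Psi'',\qquad
\sum_{n=0}^w(\Psi''\Phi'')^n,\qquad
\sum_{n=0}^w(\Phi''\Psi'')^n\,\Phi'',
\]
according as the edge goes from black to black, from black to white, or from
white to white. So $G_b$ is a fixed linear combination of sums over at most
$N^{6b-6}$ choices of indices. Each summand is a product of entries of these
matrices and of derivatives of $\Phi,\Psi$ of order at most $6b-6$.

Together with Lemma \ref{programs}, this produces in polynomial time a program
for (\ref{loops}), and hence for $F^{g,d}$.

It remains to control the size of numbers. By homogeneity we may assume that the
coordinates are integers, of absolute value at most $L\ge1$. Then
$d!\,w!\,F^{g,d}$ is an integer. Counting tuples of permutations bounds its
absolute value by $(w+1)!\,(d!)^r\,d^{2w}L^w$, a number of polynomial length.
Only polynomially many primes divide denominators of the constants in the
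program. We run the program modulo polynomially many of the smallest other
primes, and recover the integer by the Chinese remainder theorem. \qed

\section{Existence and number of coverings}
\label{results}

This Section contains the main results. To count rational coverings without the
factors $1/|\Aut\varphi|$, we first apply Liskovets' method of quotients
\cite{lis}. For a type $\alpha=(i,e)$ put $n\alpha=(i,ne)$. Let $\phi$ denote
Euler's function.

\begin{lemma}\label{burnside}
With the notation of $(\ref{defF})$,
\[
\sum_\varphi q^{\deg\varphi}\,t^\varphi=F+\sum_{n\ge2}\frac{\phi(n)}{2n}
\sum_{\alpha,\beta}t_{n\alpha}\,t_{n\beta}\,F_{\alpha,\beta}(q^n,t^n),
\]
where $t^n$ means that every variable is raised to the power $n$.
\end{lemma}
\proof The left-hand side counts pairs $(\varphi,\sigma)$ with
$\sigma\in\Aut\varphi$, with the weight $1/|\Aut\varphi|$. The pairs with
$\sigma=1$ give $F$. An automorphism of order $n\ge2$ has two fixed points. We
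order them, at the cost of a factor $1/2$, and place them at $0$ and $\infty$.
Then $\sigma$ is one of $\phi(n)$ rotations, and $\varphi(x)=\psi(x^n)$. The
fixed points are critical for $\varphi$, so they lie above
$\{z_1,\ldots,z_r\}$. They give two marked points of $\psi$, of some types
$\alpha,\beta$, and their types for $\varphi$ are $n\alpha,n\beta$. Every other
point of $\psi$ has $n$ preimages of the same type. The automorphism group of the
marked covering $\varphi$ is $n$ times larger than that of the marked covering
$\psi$. The formula follows. \qed

For a branching pattern, let $m_0$ be the number of its simple fibers. Suppose
that the critical points in the other fibers have $K$ different types, with the
multiplicities $m_1,\ldots,m_K$. Put
\[
S=(m_1+1)\cdots(m_K+1)\le d^{\,K}.
\]

\begin{theorem}\label{main}
Fix a genus $g\ge0$.
\begin{enumerate}
\item Given $d$, $r$ and integer weights $t_{i,e}$ for $1\le i\le r$,
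$1\le e\le d$, one can compute in polynomial time the sum of
$t^\varphi/|\Aut\varphi|$ over all coverings of degree $d$ and genus $g$ which
branch only above $z_1,\ldots,z_r$.
\item The Hurwitz number of any branching pattern of degree $d$ and genus $g$
can be computed in time $S\,d^{\,O(1)}$ and in space $d^{\,O(1)}$. The implied
constants depend only on $g$. In particular, for every fixed $K$ the Hurwitz
existence problem in genus $g$ is solvable in polynomial time.
\item For $g=0$ both statements also hold for the counts without the factors
$1/|\Aut\varphi|$. In particular, for fixed $K$ one can decide in polynomial time
whether the covering is unique up to fractional-linear transformations of the
source.
\end{enumerate}
\end{theorem}
\proof We may assume $d\ge2$. If all $t_{i,1}$ are non-zero, the sum in part 1
equals $\prod_it_{i,1}^d$ times the value of $F^{g,d}$ at the point with the
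coordinates $t_0=0$ and $t_{i,e}/t_{i,1}^e$. So Theorem \ref{evaluate} applies.
In general, replace each $t_{i,1}$ by $t_{i,1}+\varepsilon$. The sum becomes a
polynomial in $\varepsilon$ of degree at most $rd$, and we find its value at
$\varepsilon=0$ by interpolation.

For part 2, discard the unramified fibers, so that $r\le w$. Put to zero the
variables of all types which do not occur in the non-simple fibers. Then
$F^{g,d}$ becomes a polynomial $H(u_0,\ldots,u_K)$, with $u_0=t_0$. The Hurwitz
number is $m_0!$ times the coefficient of $u_0^{m_0}\cdots u_K^{m_K}$. This
coefficient equals
\begin{equation}\label{diff}
\sum_{n_0=0}^{m_0}\cdots\sum_{n_K=0}^{m_K}H(n_0,\ldots,n_K)
\prod_{j=0}^K\frac{(-1)^{m_j-n_j}}{n_j!\,(m_j-n_j)!}.
\end{equation}
Indeed, (\ref{diff}) is an iterated finite difference. It annihilates each
monomial in which some $u_j$ has an exponent less than $m_j$, and it takes the
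value 1 on the required monomial. There are no other monomials, because $H$ is
homogeneous and all variables have positive degree. The sum has $(m_0+1)S$
terms, and $m_0\le w$. We compute the terms one at a time by Theorem
\ref{evaluate}, keeping only the partial sum.

For part 3 we use Lemma \ref{burnside}. Its coefficient of $q^d$ has polynomially
many terms. Each is a second derivative of a polynomial which we can evaluate by
part 1, and is found by interpolation in at most two variables. This proves the
analogue of part 1. Now consider a pattern. If $m_0\ge3$, an automorphism fixes
three points of $\PP^1$, so the number of coverings equals the Hurwitz number. If
$m_0\le2$, we include the simple fibers among the others, which multiplies $S$ by
at most 4. Then we apply (\ref{diff}) to the sum without automorphism factors,
which is homogeneous as well. \qed

We return to hypergeometric functions. Consider a hypergeometric equation with
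the local exponent differences $1/k,1/\ell,1/m$, where $k,\ell,m$ are positive
integers and $1/k+1/\ell+1/m<1$. Pull it back by a rational function which
branches only above its three singular points. Call a point in these three fibers
{\em exceptional} if its branching order differs from $k$, $\ell$ or $m$
respectively. The exceptional points are the singularities of the transformed
equation which cannot be removed. The case of three exceptional points is the
subject of \cite{vid}. Four exceptional points give Heun equations \cite{hv}. For
any number of them we have the following.

\begin{cor}
Given $k,\ell,m$ and $n$, the number of such Belyi functions with exactly $n$
exceptional points, up to fractional-linear transformations of the source, can be
computed in time polynomial in $n$ and $\log(k\ell m)$. For an individual
branching pattern with $n$ exceptional points, the number of Belyi functions can
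be computed in time $2^n\,n^{O(1)}$.
\end{cor}
\proof There are $d+2$ points in the three fibers, so
$d+2\le n+d/k+d/\ell+d/m$. Since $1-1/k-1/\ell-1/m\ge1/42$, we get
$d\le42(n-2)$. Give the weight $u$ to the exceptional types and the weight 1 to
the other three. For each $d$, part 3 of Theorem \ref{main} and interpolation
give the coefficient of $u^n$. For an individual pattern we have
$S\le2^n(d+1)^3$. \qed

\begin{cor}
For fixed $g$, the following numbers can be computed in polynomial time, with $d$
and $n$ given in unary.
\begin{enumerate}
\item The number of subgroups of index $d$ and genus $g$ in a Fuchsian group of
signature $(0;k_1,\ldots,k_r)$. The signature is part of the input, and
$k_i=\infty$ is allowed.
\item The number of rooted orientable maps of genus $g$ with $n$ edges whose
vertex degrees and face degrees belong to two sets given in the input.
\item The number of rooted orientable maps of genus $g$ with $n$ edges and with
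given lists of vertex degrees and face degrees, provided that the number of
different degrees is bounded.
\end{enumerate}
\end{cor}
\proof The subgroups correspond to coverings with a marked point in a regular
fiber, such that the branching orders above $z_i$ divide $k_i$. There is no
condition if $k_i=\infty$. So we apply part 1 of Theorem \ref{main} with weights
0 and 1, and multiply by $d$. Rooted maps correspond to marked coverings of degree
$2n$ with three fibers. One fiber has only the order 2, and the other two list the
vertex degrees and the face degrees. So the last two statements follow from parts
1 and 2 of Theorem \ref{main}. \qed

For arbitrary patterns with three fibers, $S$ is at most $\exp O(\sqrt d\,)$,
because a sub-multiset of a partition of $d$ is a partition of a number not
exceeding $d$. In that generality Theorem \ref{main} gives polynomial space, but
not polynomial time.

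\end{document}
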